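\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\NP}{\textsf{NP}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Sharp thresholds for recognizing unit multiple interval graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is a unit $d$-interval graph if its vertices can be assigned $d$ disjoint unit intervals each, so that two vertices are adjacent exactly when some of their intervals meet. Ardévol Martínez, Rizzi, Sikora and Vialette proved that recognizing unit 2-interval graphs is \NP-complete for maximum degree 7. They extended the hardness to all $d\geq2$, to depth $r\geq4$ and to $(x,\dots,x)$ $d$-interval graphs with $x\geq11$, and asked about depth 3 and about smaller $x$.

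We prove that, for every $d\geq2$, recognizing unit $d$-interval graphs is \NP-complete on planar $K_4$-free graphs of maximum degree $2d+1$. The same holds for every depth $r\geq3$ and for every length $x\geq2$. The degree bound for unit $d$-interval graphs is optimal, since maximum degree $2d$ can be handled in linear time. So is the depth bound, and for $d=2$ so is the length bound. Without planarity, we show that the same degree threshold applies to every class between the unit $d$-interval graphs and the $d$-interval graphs. Finally, we prove that recognizing depth 2 $d$-interval graphs is \NP-complete, which answers a question of West and Shmoys.
\end{abstract}

\section{Introduction}

An \emph{interval graph} records which members of a family of real intervals meet. These graphs are recognized in linear time~\cite{BL}, and those that can be drawn with intervals of a single length are exactly the claw-free ones~\cite{Roberts}. Allowing $d$ intervals per vertex gives the \emph{$d$-interval graphs}~\cite{TH,GW}, which model jobs that run in several segments~\cite{BHNSS} and pairings in RNA molecules~\cite{Vialette}. If all intervals have the same length, we obtain the \emph{unit} $d$-interval graphs. These are further stratified into the $(x,\dots,x)$ $d$-interval graphs, whose intervals are open, have length $x$ and have integer endpoints~\cite{GV}.

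Recognition becomes difficult as soon as $d\geq2$. West and Shmoys~\cite{WS} proved it \NP-complete for $d$-interval graphs, also when the \emph{depth} (the largest number of intervals through a point) is bounded by any $r\geq3$. They left depth 2 open. Gambette and Vialette~\cite{GV} treated balanced 2-interval graphs and raised the question for unit and $(x,x)$ 2-interval graphs. Jiang~\cite{Jiang} proved hardness for the related $d$-track interval graphs, and gave a linear-time algorithm for unit $d$-interval graphs of depth 2.

The unit case was settled by Ardévol Martínez, Rizzi, Sikora and Vialette~\cite{ARSV}, whose work is the closest to ours. Their main theorem states that recognizing unit 2-interval graphs is \NP-complete for graphs of maximum degree 7. They deduce hardness for all $d\geq2$, for depth $r\geq4$, and for $(x,\dots,x)$ $d$-interval graphs with $x\geq11$. Their paper closes with three problems: depth 3, lengths $x<11$, and the gap between a $2^{o(n+m)}$ lower bound under the Exponential Time Hypothesis (ETH) and a $2^{O(n^2)}$ algorithm, for graphs with $n$ vertices and $m$ edges. Later work has studied extensions of Roberts' characterization~\cite{ARSSV}, and the problem of minimizing the total number of vertex splits needed to reach an interval or a unit interval graph~\cite{ACIO,JRS}. To our knowledge, the bounds on degree, depth and length have not been improved.

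In this paper, we locate the exact thresholds. Our main result (Theorem~\ref{thm:main}) is that, for every $d\geq2$, recognizing unit $d$-interval graphs is \NP-complete on \emph{planar $K_4$-free graphs of maximum degree $2d+1$}, and that the same is true for every depth $r\geq3$ and every length $x\geq2$. For $d=2$, the comparison is as follows.

\begin{center}
\begin{tabular}{l|c|c|l}
 & Hard in~\cite{ARSV} & Hard here, on planar graphs & Polynomial\\ \hline
maximum degree & $7$ & $5$ & $\leq4$ (Theorem~\ref{thm:low})\\
depth & $r\geq4$ & $r\geq3$ & $r\leq2$ \cite{Jiang}\\
length & $x\geq11$ & $x\geq2$ & $x=1$ \cite{PRT}
\end{tabular}
\end{center}

The reduction uses a new outerplanar variable gadget, and encodes each clause by a chordless cycle that some literal has to break. It handles all values of $d$ at once.

We then show that the threshold $2d+1$ is not specific to unit intervals. On $K_4$-free graphs of this maximum degree, it is \NP-hard to distinguish unit $d$-interval graphs from graphs that are not $d$-interval graphs at all (Theorem~\ref{thm:gap}). Hardness of recognition does not in general pass to subclasses or superclasses, but this statement covers all intermediate classes simultaneously. For maximum degree $2d$ these classes coincide and are recognized in linear time (Theorem~\ref{thm:low}). The one difference we find concerns depth 2, where unit intervals are easy and arbitrary intervals turn out to be hard (Theorem~\ref{thm:depthtwo}). We also give a $2^{O(n+m)}$ algorithm for the unit case, matching the lower bound of~\cite{ARSV}.

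Several ingredients come from earlier work. Using up one interval of a vertex by a pendant triangle is the idea of the black vertex gadget of~\cite{ARSV}, and the proof of Theorem~\ref{thm:gap} starts from the variable and clause gadgets of that paper. Building representations from Euler trails, and forcing a subgraph to be represented contiguously by counting its edges, are classical techniques; see~\cite{GW,WS,Jiang}.

\paragraph{Structure of the paper.}
Section~\ref{sec:def} fixes the terminology. Section~\ref{sec:tools} presents the satisfiability problem we start from and a lemma that builds all of our unit representations. The main theorem is proved in Section~\ref{sec:planar}, the hardness of the intermediate classes in Section~\ref{sec:gap}, and the optimality of the degree bound in Section~\ref{sec:low}. Section~\ref{sec:cons} deals with depth 2 and with running times, and Section~\ref{sec:concl} lists what remains open.

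\section{Definitions}\label{sec:def}

Graphs are finite and simple unless we say otherwise, and $d\geq2$ is a fixed integer. A \emph{$d$-interval representation} of a graph $G$ gives each vertex $d$ pairwise disjoint closed intervals, in such a way that two distinct vertices are adjacent if and only if an interval of one meets an interval of the other. It is enough to provide at most $d$ intervals per vertex, since the missing ones can be placed far from all others. The representation is \emph{unit} if all intervals have length 1, and \emph{balanced} if the intervals of each vertex have equal lengths. Its \emph{depth} is the largest number of intervals with a common point. Every representation of a $K_{r+1}$-free graph has depth at most $r$.

An \emph{$(x,\dots,x)$ representation} uses open intervals $(a,a+x)$ with $a\in\mathbb Z$. Two such intervals meet if and only if their left endpoints differ by at most $x-1$. For $x\geq2$ we therefore use the closed intervals $[a,a+x-1]$ instead. After scaling, these form a unit representation. The central problem is the following.

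\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{Unit $d$-interval recognition}\\
\textbf{Input:} A graph $G$.\\
\textbf{Task:} Determine whether $G$ is a unit $d$-interval graph.
\end{minipage}}
\medskip

This problem and its variants for bounded depth, for fixed $x$ and for arbitrary lengths are in \NP. Indeed, one can guess the intersection graph of the individual intervals, or in the $(x,\dots,x)$ case their endpoints.

We use the following standard facts without further comment. Interval graphs are chordal, and the triangle-free ones are forests of caterpillars. Three pairwise intersecting intervals have a common point, and one of them is contained in the union of the other two. In a unit representation, no interval meets three pairwise disjoint intervals.

A \emph{side} of a vertex $v$ is the vertex set of a connected component of $G[N(v)]$. In a representation of $G$, an interval of $v$ is \emph{confined} to a side $K$ of $v$ if it meets some interval of a vertex of $K$, and meets no interval of a vertex outside $K\cup\{v\}$. An interval is confined to at most one side.

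\begin{observation}\label{obs:cover}
If an interval of $v$ is contained in a union of intervals of vertices of one side $K$ of $v$, then it is confined to $K$.
\end{observation}

Indeed, any other vertex with an interval that meets it is a neighbor of $v$, and is equal or adjacent to a vertex of $K$.

\section{The complexity of recognizing unit multiple interval graphs}

\subsection{Formulas and skeletons}\label{sec:tools}

Call a CNF formula \emph{restricted} if it satisfies the following conditions.
\begin{enumerate}
\item Each clause has two or three literals, on distinct variables.
\item Each variable has two positive occurrences and one negative occurrence.
\item Each variable occurs in at most one clause with three literals, and such an occurrence is positive.
\end{enumerate}
A formula is \emph{planar} if its variable--clause incidence graph is planar. The next lemma is essentially that of Fellows, Kratochvíl, Middendorf and Pfeiffer~\cite{FKMP}. We recall the argument, since we need all of these conditions together.

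\begin{lemma}\label{lem:sat}
There is a linear-size reduction from \textsc{3-SAT} to the satisfiability of restricted formulas that preserves planarity. In particular, satisfiability of planar restricted formulas is \NP-complete.
\end{lemma}

\begin{proof}
Remove repeated literals and tautological clauses, propagate unit clauses, and delete variables that occur once together with their clauses. Unless this decides the instance, we reach a formula in which Condition~1 holds and every variable occurs at least twice. Replace the $t$ occurrences of a variable by new variables $y_1,\dots,y_t$, and add the clauses $(\overline{y_i}\vee y_{i+1})$, with indices modulo $t$. These force the $y_i$ to be equal. Planarity is preserved if the occurrences are numbered in their cyclic order in an embedding. Finally, exchange $y_i$ and $\overline{y_i}$ everywhere if the original occurrence was negative. The last statement follows because planar \textsc{3-SAT} is \NP-complete~\cite{Lichtenstein}.
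\end{proof}

To construct representations, we cover the edges of a graph with small pieces and string these together along trails.

\begin{definition}
A \emph{link} of a graph $G$ is one of the following.
\begin{itemize}
\item A \emph{plain link} $uv$, which covers the edge $uv$ of $G$.
\item A \emph{triangle link} $u(a)v$, which covers the edges of a triangle $\{u,a,v\}$ of $G$.
\item A \emph{diamond link} $u(a,b)v$, which covers the five edges of two distinct triangles $\{u,a,b\}$ and $\{a,b,v\}$ of $G$.
\end{itemize}
The vertices $u,v$ are the \emph{ends} of the link, and $a,b$ are its \emph{riders}. A \emph{skeleton} of $G$ is a set $H$ of links that covers every edge at least once. We view $H$ as a multigraph on $V(G)$ in which each link joins its two ends. The \emph{load} of a vertex is its degree in $H$ plus twice the number of links on which it rides. The skeleton is \emph{admissible} if all loads are at most $2d$, and every component of $H$ that has an edge contains a vertex of load less than $2d$.
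\end{definition}

\begin{lemma}\label{lem:skeleton}
Suppose that $G$ has an admissible skeleton in which every trail made of triangle links has at most $k$ links. Then $G$ has an $(x,\dots,x)$ $d$-interval representation of depth at most 3 for every $x\geq k+2$.
\end{lemma}

\begin{proof}
We partition the links into trails, one component of the skeleton $H$ at a time. If the component has vertices of odd degree, we use trails in which each such vertex is an endpoint once and no other vertex is an endpoint. Each vertex $v$ then occurs $\lceil\deg_H(v)/2\rceil$ times. Otherwise we use an Euler tour that starts and finishes at a vertex of load less than $2d$. That vertex has one additional occurrence, but its load is even and hence at most $2d-2$. In both cases, the number of occurrences of a vertex plus the number of links on which it rides is at most $d$. We create one interval for each occurrence and one for each rider of each link.

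Let $\ell=x-1\geq k+1$. An interval at \emph{position} $s$ is $[s,s+\ell]$. Different trails are placed far apart. The vertices $v_0,\dots,v_t$ of a trail receive integer positions $s_0<\dots<s_t$, where $s_j-s_{j-1}$ is $2\ell$ if the $j$th link is a diamond link and $\ell$ otherwise. If the $j$th link is a diamond link, both riders get position $s_{j-1}+\ell$. If it is the $i$th link in a maximal run of consecutive triangle links, its rider gets position $s_{j-1}+i$. Note that $1\leq i<\ell$.

The intersections among the intervals of one link are exactly the edges that it covers. Now take two intervals of the trail that do not belong to a common link. Some $s_j$ lies strictly between their positions. Each of the two positions is at distance at least $\ell$ from $s_j$, unless it belongs to the rider of a triangle link with index $j$ or $j+1$. So the positions differ by more than $\ell$, except possibly when both belong to such riders. In that case they differ by $(\ell-i)+(i+1)=\ell+1$. Thus the two intervals are disjoint.

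It follows that the intervals represent $G$ and that the intervals of each vertex are disjoint. Moreover, pairwise intersecting intervals belong to one link, so the depth is at most 3.
\end{proof}

\subsection{Hardness for planar graphs of maximum degree \texorpdfstring{$2d+1$}{2d+1}}\label{sec:planar}

We now state the main theorem.

\begin{theorem}\label{thm:main}
For every $d\geq2$, each of the following problems is \NP-complete on planar $K_4$-free graphs of maximum degree $2d+1$:
\begin{enumerate}
\item \textsc{Unit $d$-interval recognition};
\item recognizing unit $d$-interval graphs of depth at most $r$, for any fixed $r\geq3$;
\item recognizing $(x,\dots,x)$ $d$-interval graphs, for any fixed $x\geq2$.
\end{enumerate}
\end{theorem}

From a restricted formula $\Psi$ we build two graphs that differ only in some vertices of degree one. The graph $G^-_\Psi$ serves for $x=2$, and the graph $G_\Psi$ for all other cases.

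\paragraph{Construction.}
There are four kinds of vertices: \emph{cycle vertices}, \emph{hinges}, \emph{guards} and \emph{leaves}.

For each clause, take a cycle of length four consisting of new cycle vertices. Assign a different vertex of this cycle to each literal of the clause. These are the \emph{literal vertices}, and the remaining one or two are \emph{fillers}.

For each variable, let $p_1,p_2$ be the literal vertices of its positive occurrences and let $q$ be that of its negative occurrence. Add hinges $h_1,h_2$, guards $g_0,g_1,g_2$, and the edges of the four triangles
\[
\{h_1,p_1,g_1\},\qquad \{h_1,q,g_0\},\qquad \{h_2,q,g_0\},\qquad \{h_2,p_2,g_2\}.
\]
This is the \emph{variable gadget}, shown in Figure~\ref{fig:var}.

A \emph{lock} at a cycle vertex $c$ is a triangle $\{h,c,g\}$ with a new hinge $h$ and a new guard $g$. Add $d-2$ locks at every literal vertex and $d-1$ locks at every filler.

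Finally, attach leaves to every hinge until its degree is $2d+1$. The result is $G^-_\Psi$. Doing the same at every guard gives $G_\Psi$. Thus $h_1$ and $h_2$ have $2d-3$ leaves, and the hinge of a lock has $2d-1$. In $G_\Psi$, the guard $g_0$ has $2d-2$ leaves and all other guards have $2d-1$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[every node/.style={draw,minimum size=7mm,inner sep=0pt}]
\node[circle] (p1) at (-3.2,-0.8) {$p_1$};
\node[circle] (q) at (0,-0.8) {$q$};
\node[circle] (p2) at (3.2,-0.8) {$p_2$};
\node[circle,fill=black!20] (h1) at (-1.6,0) {$h_1$};
\node[circle,fill=black!20] (h2) at (1.6,0) {$h_2$};
\node[rectangle] (g1) at (-3.2,0.8) {$g_1$};
\node[rectangle] (g0) at (0,0.8) {$g_0$};
\node[rectangle] (g2) at (3.2,0.8) {$g_2$};
\draw (h1)--(p1)--(g1)--(h1)--(q)--(g0)--(h1);
\draw (h2)--(p2)--(g2)--(h2)--(q);
\draw (h2)--(g0);
\foreach \v in {p1,q,p2}{
\draw[dashed] (\v)--++(-0.5,-0.8);
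\draw[dashed] (\v)--++(0.5,-0.8);}
\end{tikzpicture}
\caption{The variable gadget. Hinges are gray, guards are square, and dashed edges belong to clause cycles. Leaves and locks are not drawn.}\label{fig:var}
\end{figure}

\begin{claim}\label{cl:shape}
The graphs $G_\Psi$ and $G^-_\Psi$ are $K_4$-free and have maximum degree $2d+1$. They are planar if $\Psi$ is planar.
\end{claim}

\begin{proof}
A vertex $q$ has degree $2+3+2(d-2)=2d+1$, and the other cycle vertices have degree $2d$. The literal vertices of one variable lie on different clause cycles, so the only triangles are the ones listed in the construction. Each of them consists of a hinge, a guard and a cycle vertex, which excludes $K_4$.

Variable gadgets and clause cycles are outerplanar and contain at most three literal vertices each. Hence, up to reflection, each can be drawn in a disk with its literal vertices on the boundary in any prescribed cyclic order. Substitute these drawings for the nodes of a plane incidence graph of $\Psi$, and contract the edges of the incidence graph. Locks and leaves are attached at single vertices and preserve planarity.
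\end{proof}

The sides of a cycle vertex are easy to list. Each of its two neighbors on the clause cycle is a side, and each of its locks provides one. A literal vertex has one further side, formed by its neighbors in the variable gadget. The next claim is the key property of the construction.

\begin{claim}\label{cl:hinge}
Consider a unit $d$-interval representation of $G_\Psi$, or a $(2,\dots,2)$ $d$-interval representation of $G^-_\Psi$. For every hinge $h$, some cycle vertex $c$ adjacent to $h$ has an interval confined to the side of $c$ that contains $h$.
\end{claim}

\begin{proof}
In both settings all intervals are closed and have length 1. Since $h$ has $2d+1$ neighbors, some interval $I_h$ of $h$ meets intervals of three distinct neighbors, and two of these three intervals meet each other. The edges of the subgraph induced by $N(h)$ form a matching. Hence the three intervals are $I_c$, $I_g$ and $I_z$, where $\{h,c,g\}$ is a triangle with cycle vertex $c$ and guard $g$, and $z$ is adjacent to neither $c$ nor $g$.

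After a reflection, we may assume that $I_z$ contains the left endpoint of $I_h$. Then $I_c$ and $I_g$ avoid this point, so both start inside $I_h$ and strictly after its left endpoint. If $I_c$ starts no later than $I_g$, then $I_c\subseteq I_h\cup I_g$ and Observation~\ref{obs:cover} applies. This always happens in a $(2,\dots,2)$ representation, where $I_c$ and $I_g$ must both start at the right endpoint of $I_h$.

In the remaining case the graph is $G_\Psi$ and $I_g\subseteq I_h\cup I_c$. Then $I_g$ meets no interval of a leaf of $g$. Each of the other $d-1$ intervals of $g$ accounts for at most two leaves, so $g$ has at most $2d-2$ leaves. Therefore $g=g_0$, $c=q$ and, by symmetry, $h=h_1$. Moreover, each of these $d-1$ intervals meets intervals of two leaves, and so cannot meet an interval of $h_2$.

It follows that $I_g$ meets an interval $J$ of $h_2$. As $h_1$ and $h_2$ are not adjacent, $J$ is disjoint from $I_h$, and thus $J$ meets $I_c$. Now $I_c$ meets the two disjoint intervals $I_h$ and $J$, so every interval that meets $I_c$ also meets one of them. Hence $I_c$ is confined to the side $\{h_1,g_0,h_2\}$ of $q$.
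\end{proof}

The next two lemmas show that the reduction is correct.

\begin{lemma}\label{lem:direct}
If $\Psi$ is satisfiable, then $G_\Psi$ is an $(x,\dots,x)$ $d$-interval graph for every $x\geq3$, and $G^-_\Psi$ is a $(2,\dots,2)$ $d$-interval graph.
\end{lemma}

\begin{proof}
Fix a satisfying assignment. We first define a skeleton of $G_\Psi$. The edges of the clause cycles and the edges at leaves are plain links, and a lock $\{h,c,g\}$ gives the link $h(c)g$. A variable gadget is covered as follows:
\begin{align*}
\text{true variable:}\quad & h_1(q,g_0)h_2,\quad p_1(h_1)g_1,\quad p_2(h_2)g_2;\\
\text{false variable:}\quad & h_1(p_1)g_1,\quad h_2(p_2)g_2,\quad q(h_1)g_0,\quad qh_2,\quad g_0h_2.
\end{align*}
Leaves have load 1. Fillers have load $2d$, and so do the hinge and the guard of each lock. For the vertices of a variable gadget, the contributions to the load are:
\begin{center}
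\begin{tabular}{l|ccccc}
 & $h_1,h_2$ & $g_0$ & $g_1,g_2$ & $p_1,p_2$ & $q$\\ \hline
leaves, locks and clause cycle & $2d-3$ & $2d-2$ & $2d-1$ & $2d-2$ & $2d-2$\\
gadget of a true variable & 3 & 2 & 1 & 1 & 2\\
gadget of a false variable & 3 & 2 & 1 & 2 & 2
\end{tabular}
\end{center}
So all loads are at most $2d$. Every hinge and every guard is joined to a leaf in the skeleton. Every clause cycle is connected in the skeleton and contains the vertex of a true literal, which is joined to a guard by a link $p_i(h_i)g_i$ or $q(h_1)g_0$. Hence every component contains a leaf, and the skeleton is admissible. No two triangle links share an end, so Lemma~\ref{lem:skeleton} applies with $k=1$.

We now turn to $G^-_\Psi$. Delete the leaves of the guards. Each triangle link above has the form $u(a)g$ with $g$ a guard. For each of them, add a new vertex $z$ adjacent to $a$ and $g$, and replace the link by the diamond link $u(a,g)z$. This gives a skeleton of a graph that contains $G^-_\Psi$ as an induced subgraph.

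The new vertices have load 1, the guards have load at most $3<2d$, and the other loads are unchanged. Every hinge is still joined to a leaf, and every clause cycle is joined to a new vertex. The skeleton is therefore admissible, and Lemma~\ref{lem:skeleton} applies with $k=0$. It remains to discard the intervals of the new vertices.
\end{proof}

\begin{lemma}\label{lem:converse}
If $G_\Psi$ is a unit $d$-interval graph, or $G^-_\Psi$ is a $(2,\dots,2)$ $d$-interval graph, then $\Psi$ is satisfiable.
\end{lemma}

\begin{proof}
Fix a representation. An interval of a cycle vertex is \emph{active} if it meets an interval of another vertex of the same clause cycle. A cycle vertex is \emph{selected} if it has at least two active intervals. Every clause cycle has a selected vertex, for otherwise its four active intervals would represent a chordless cycle.

By Claim~\ref{cl:hinge}, each lock at a cycle vertex has an interval of that vertex confined to it. These intervals are distinct and not active. So a filler has at most one active interval, and every selected vertex is a literal vertex. The $d$ intervals of a selected vertex are its $d-2$ lock intervals and two active ones. None of them is confined to its side in the variable gadget.

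By Claim~\ref{cl:hinge} applied to $h_i$, the vertices $p_i$ and $q$ of a variable are thus never both selected. Make a variable false if its vertex $q$ is selected, and true otherwise. Then every selected vertex stands for a true literal, and all clauses are satisfied.
\end{proof}

For fixed $d$, both graphs have size linear in that of $\Psi$. Theorem~\ref{thm:main} now follows from Lemma~\ref{lem:sat}, Claim~\ref{cl:shape} and Lemmas~\ref{lem:direct} and~\ref{lem:converse}. The statement on depth holds because the graphs are $K_4$-free.

The proofs of Claim~\ref{cl:hinge} and Lemma~\ref{lem:converse} never use that the intervals of one vertex are disjoint. So the first item of Theorem~\ref{thm:main} also holds for the larger, non-disjoint class of unit $d$-interval graphs studied in~\cite{ARSSV}.

\subsection{Hardness of all intermediate classes}\label{sec:gap}

Leaves restrict a representation only when lengths are restricted. We now replace them by a dense gadget that works for intervals of arbitrary lengths, at the cost of planarity.

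\begin{theorem}\label{thm:gap}
Let $d\geq2$. Given a $K_4$-free graph of maximum degree $2d+1$, it is \NP-hard to distinguish the case where it is a $(5,\dots,5)$ $d$-interval graph from the case where it is not a $d$-interval graph.
\end{theorem}

\paragraph{Construction.}
To attach a \emph{stopper} to a vertex $v$, take a new copy of $K_{2d,2d}$, delete one edge $ss'$, and add the edge $vs$. A \emph{post} is a vertex with $2d-1$ stoppers and exactly two other neighbors, which are adjacent to each other. In this subsection, a \emph{lock} at $v$ is a triangle formed by $v$ and two new posts.

Given a restricted formula $\Psi$, we build a graph $G^*_\Psi$. For each variable, take two vertices $a,b$ and three literal vertices: $p_1,p_2$ for the positive occurrences and $q$ for the negative one. Join both $a$ and $b$ to all three literal vertices, and add the edge $p_1p_2$. This is the variable gadget of~\cite{ARSV} with one vertex removed. For each clause, form a triangle on its literal vertices, using a new post as the third vertex if the clause has two literals. Add $d-1$ locks at each of $a$ and $b$, and $d-2$ locks at each literal vertex.

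The posts and the vertices $a,b,p_1,p_2$ have degree $2d+1$, and all other vertices have smaller degree. The only triangles are the locks, the clause triangles, and the triangles $\{a,p_1,p_2\}$ and $\{b,p_1,p_2\}$. In particular, $G^*_\Psi$ is $K_4$-free. Each lock or clause triangle through a vertex provides one side of that vertex.

\begin{claim}\label{cl:post}
Consider a $d$-interval representation of $G^*_\Psi$ and a triangle $\{g,u,v\}$ in which $g$ is a post. Then $u$ or $v$ is a vertex that is not a post and has an interval confined to its side containing $g$.
\end{claim}

\begin{proof}
Consider a stopper at $g$. It is bipartite, with $4d$ vertices and $4d^2-1$ edges. The intersection graph of its $4d^2$ intervals is thus a forest with at least $4d^2-1$ edges, that is, a tree. So their union $U$ is an interval. Some interval of $g$ meets $U$, and it does not contain $U$ because $g$ is not adjacent to $s'$. Hence one of its endpoints lies in $U$, and thus in an interval of $s$. We call this point \emph{stopped}. Since $g$ and $s$ have no common neighbor, it lies in no interval of a third vertex.

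The stoppers at $g$ therefore give $2d-1$ distinct stopped points among the endpoints of the intervals of $g$. So every interval of $g$ has a stopped endpoint, and at most one endpoint is not stopped. In particular, no interval of a post is covered by intervals of the other two vertices of its triangle.

Choose intervals $I_u$ of $u$ and $I_v$ of $v$ that each meet an interval of $g$. If neither is contained in an interval of $g$, then both contain the unique endpoint that is not stopped. In that case $I_u$, $I_v$ and an interval of $g$ have a common point, and one of the three is covered by the other two. So in all cases, an interval of some vertex of the triangle is covered by intervals of the other two vertices. This vertex is not a post, and Observation~\ref{obs:cover} applies to it.
\end{proof}

\begin{lemma}\label{lem:gapdirect}
If $\Psi$ is satisfiable, then $G^*_\Psi$ is a $(5,\dots,5)$ $d$-interval graph.
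\end{lemma}

\begin{proof}
Fix a satisfying assignment. All edges of the stoppers, including the attaching edges, are plain links. A lock at $v$ gives a triangle link with rider $v$. A clause gives a triangle link whose rider is the vertex of a true literal. In a variable gadget, we take the plain links $aq$ and $qb$. We add $a(p_1,p_2)b$ if the variable is true, and $a(p_2)p_1$ and $b(p_1)p_2$ if it is false.

Posts and the vertices $a,b$ have load $2d$. So do the vertices of a stopper, except for $s'$, whose load is $2d-1$. A literal vertex gets $2d-4$ from its locks. If its literal is true, it gets 2 from the variable gadget and at most 2 from its clause. If its literal is false, it gets at most 3 from the variable gadget and 1 from its clause. All loads are thus at most $2d$.

Every component of the skeleton that contains a post or a vertex of a stopper contains a vertex $s'$. For a true variable, the vertex $q$ has load $2d-1$ and is joined to $a$ and $b$. Each $p_i$ then either rides on its clause link and is isolated in the skeleton, or has load $2d-1$. For a false variable, the five vertices of the gadget lie in one component. Since $\Psi$ is restricted, some $p_i$ belongs to a clause with two literals, and the link of that clause joins $p_i$ to a post. Hence the skeleton is admissible.

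Only vertices $p_i$ can be ends of two triangle links, and then one of the two links leads to $a$ or $b$. So a trail of triangle links has at most three links, and Lemma~\ref{lem:skeleton} applies with $k=3$.
\end{proof}

\begin{lemma}\label{lem:gapconverse}
If $G^*_\Psi$ is a $d$-interval graph, then $\Psi$ is satisfiable.
\end{lemma}

\begin{proof}
Fix a representation. By Claim~\ref{cl:post}, each lock at a vertex has an interval of that vertex confined to it. We disregard one such interval per lock. The vertices $a$ and $b$ of a variable gadget are left with single disjoint intervals $A$ and $B$, and each literal vertex is left with two intervals.

Call a literal vertex \emph{spanning} if one of its intervals meets both $A$ and $B$. Such an interval contains the gap between $A$ and $B$, so $p_i$ and $q$ are never both spanning. Make a variable false if $q$ is spanning, and true otherwise. Every spanning vertex then stands for a true literal. A literal vertex with an interval confined to its clause triangle is spanning, because its other interval has to meet both $A$ and $B$. By Claim~\ref{cl:post}, all clauses with two literals are therefore satisfied.

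Consider a false variable, and assume without loss of generality that $A$ lies to the left of $B$. An interval of $q$ contains the right endpoint of $A$ and the left endpoint of $B$. Since $p_i$ is not spanning, one of its intervals, $P_i$, meets $A$, and the other, $P_i'$, meets $B$. The interval $P_i$ avoids the right endpoint of $A$, so it ends inside $A$. Consequently, whichever of $P_1,P_2$ starts last is covered by $A$ and the other one, and is confined to the variable gadget. Symmetrically, one of $P_1',P_2'$ is confined to the variable gadget.

These two confined intervals belong to different vertices, since each $p_i$ also has neighbors in its clause. Thus each $p_i$ has exactly one interval that meets intervals of the other vertices of its clause triangle, and this interval meets $A$ or $B$.

Suppose that a clause with three literals is not satisfied. Its literals are positive, so its three variables are false. The three intervals just described, one for each literal vertex of the clause, must pairwise intersect. One of them is then covered by the other two, and so is confined to the clause triangle. This is impossible, since it meets the interval $A$ or $B$ of its own variable gadget.
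\end{proof}

Together with Lemma~\ref{lem:sat}, the last two lemmas prove Theorem~\ref{thm:gap}.

\subsection{Graphs of maximum degree \texorpdfstring{$2d$}{2d}}\label{sec:low}

We show next that the degree $2d+1$ cannot be lowered. Griggs and West~\cite{GW} proved that $\lceil(\Delta+1)/2\rceil$ intervals per vertex suffice for maximum degree $\Delta$, and that this many are needed for regular triangle-free graphs. The extremal graphs for even $\Delta$ were investigated by Pluhár~\cite{Pluhar}. We need a statement that also controls the lengths of the intervals, and we prove it in full.

A connected graph is \emph{$d$-exceptional} if it is $2d$-regular, each of its triangles is a block, and each vertex is incident with an edge that lies in no triangle. Recall that a triangle is a block if and only if deleting its edges puts its vertices into three different components.

\begin{theorem}\label{thm:low}
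Let $G$ be a connected graph of maximum degree at most $2d$. If $G$ is $d$-exceptional, then it is not a $d$-interval graph. Otherwise, it has an $(x,\dots,x)$ $d$-interval representation of depth at most 3 for every $x\geq3$. The two cases can be distinguished in linear time.
\end{theorem}

\begin{proof}
Suppose first that $G$ is not $d$-exceptional. We give an admissible skeleton in which no two triangle links share an end, so that Lemma~\ref{lem:skeleton} applies with $k=1$. In each case, the edges that are not covered by the listed links are plain links.
\begin{itemize}
\item If some vertex has degree less than $2d$, plain links suffice.
\item Suppose that a triangle $\{u,a,v\}$ is not a block, say because $a$ and $u$ are joined by a path that avoids its edges. Use the link $u(a)v$. The skeleton is connected, and $u$ has load less than $2d$.
\item Otherwise, $G$ is $2d$-regular, all triangles are blocks, and some vertex $a$ lies in $d$ edge-disjoint triangles $\{u_i,a,v_i\}$. Use the links $u_i(a)v_i$. The vertex $a$ has load $2d$ and is isolated in the skeleton. Every other component contains a neighbor of $a$, and these have load $2d-1$.
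\end{itemize}

Now suppose that $G$ is $d$-exceptional and has a $d$-interval representation. Let $\mathcal T$ be the set of triangles whose three vertices have intervals with a common point. For each $T\in\mathcal T$, one of three such intervals is covered by the other two. Call it $I_T$, and let $v_T$ be its vertex. Since $T$ is a block, $T\setminus\{v_T\}$ is a side of $v_T$, and $I_T$ is confined to it. In particular, the intervals $I_T$ are distinct.

Deleting the edges of all triangles of $\mathcal T$ leaves $2|\mathcal T|+1$ components. The sets $T\setminus\{v_T\}$ contain at most $2|\mathcal T|$ vertices in total, so some component $C$ avoids all of them. Let $t$ be the number of triangles $T\in\mathcal T$ with $v_T\in V(C)$. By regularity, $C$ has $d|V(C)|-t$ edges. This number is positive, because every vertex has an edge that lies in no triangle.

Take the intervals of the vertices of $C$ and discard the $t$ intervals $I_T$ among them. The remaining $d|V(C)|-t$ intervals still represent all edges of $C$. No three of them have a common point, since no triangle of $\mathcal T$ lies in $C$. Their intersection graph is thus a nonempty forest with at least as many edges as vertices, a contradiction.

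Finally, the blocks of $G$ can be computed in linear time, and so can its triangles, as the degree is bounded.
\end{proof}

\subsection{Consequences and generalizations}\label{sec:cons}

Theorems~\ref{thm:main}, \ref{thm:gap} and~\ref{thm:low}, the last applied to each component, give a dichotomy.

\begin{corollary}\label{cor:dichotomy}
Let $d\geq2$. Let $\mathcal C$ be the class of $(x,\dots,x)$ $d$-interval graphs for some $x\geq3$, or any class of $d$-interval graphs that contains all unit $d$-interval graphs of depth at most 3. Recognizing $\mathcal C$ on graphs of maximum degree at most $\Delta$ takes linear time if $\Delta\leq2d$, and is \NP-hard if $\Delta\geq2d+1$.
\end{corollary}

This applies in particular to the unit, the balanced and the unrestricted $d$-interval graphs. On triangle-free graphs, however, unit $d$-interval graphs are recognized in linear time~\cite{Jiang}, and we now show that the unrestricted problem stays hard. As in~\cite{WS} and in the vertex splitting result of~\cite{ACIO}, we force the intervals to form a single caterpillar.

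\begin{theorem}\label{thm:depthtwo}
For every $d\geq2$, recognizing $d$-interval graphs is \NP-complete on triangle-free graphs of maximum degree $2d+1$. Hence recognizing $d$-interval graphs of depth 2 is \NP-complete.
\end{theorem}

\begin{proof}
Deciding whether a cubic bipartite graph $F$ has a Hamiltonian cycle is \NP-complete~\cite{ANS}. Let $X$ and $Y$ be the color classes of $F$, so that $|X|=|Y|$. To attach a \emph{loop} to a vertex $v$, take a new copy of $K_{2d,2d}$, delete one edge $ss'$, and add the edges $vs$ and $vs'$. Attach $d-2$ loops to each vertex of $X$ and $d-1$ loops to each vertex of $Y$. At one vertex $v_0\in Y$, replace one loop by two stoppers.

The resulting graph $G$ is triangle-free. The vertices of $Y$ have degree $2d+1$. The vertices of $X$ and the vertices $s'$ of the two stoppers have degree $2d-1$, and all others have degree $2d$. So if $G$ has $n$ vertices, it has $dn-1$ edges.

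Suppose that $F$ has a Hamiltonian cycle, and let $M$ be the perfect matching formed by the other edges of $F$. The graph $G-M$ is connected and has exactly two vertices of odd degree. In an Euler trail of $G-M$, the vertices of $X$ occur $d-1$ times and all other vertices occur $d$ times. Represent the trail by a sequence of intervals in which only consecutive ones meet, and each has a subinterval that meets no other. For each edge $uv\in M$ with $u\in X$, put the last interval of $u$ inside such a subinterval of $v$. This is a $d$-interval representation of $G$.

Conversely, take a $d$-interval representation of $G$. The intersection graph of its $dn$ intervals is a forest of caterpillars with at least $dn-1$ edges. So it is a single caterpillar, and each edge of $G$ is represented exactly once. The non-leaf vertices of the caterpillar form a path, which corresponds to a trail $W$ in $G$. Every vertex of $G$ has degree at least $2d-1>d$, so it has an interval that is not a leaf. Thus $W$ visits all vertices.

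The two stoppers are attached to $v_0$ by bridges, so $W$ starts in one of them and finishes in the other. Removing the parts of $W$ in the stoppers and in the loops leaves a closed trail of $F$ through all its vertices. Since $F$ is cubic, this is a Hamiltonian cycle.
\end{proof}

We finish with the running time. A standard sweep shows that the lower bound of~\cite{ARSV}, which we extend to the instances considered here, is tight in terms of $n+m$.

\begin{corollary}\label{cor:time}
For every fixed $d\geq2$, \textsc{Unit $d$-interval recognition} can be solved in time $2^{O(\min\{n+m,\;n\log n\})}$. Under the ETH, it cannot be solved in time $2^{o(n+m)}$, even on $K_4$-free graphs of maximum degree $2d+1$.
\end{corollary}

\begin{proof}
Under the ETH, \textsc{3-SAT} has no algorithm that is subexponential in the size of the formula~\cite{IPZ}. The lower bound follows because the reductions of Lemma~\ref{lem:sat} and Section~\ref{sec:planar} have linear size.

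A family of intervals in which none contains another has the same intersection graph as some family of unit intervals~\cite{Roberts}. Hence $G$ is a unit $d$-interval graph if and only if it has a representation in which, from left to right, the intervals close in the order in which they open. We search for such a sequence of events.

A \emph{state} consists of the set of edges represented so far, the number of intervals opened so far for each vertex, and the queue of vertices that have an open interval. A move either removes the first vertex of the queue, or appends a vertex $v$ and records the edges between $v$ and the queue. The latter is allowed if $v$ is not in the queue, is adjacent to all its members, and has had fewer than $d$ intervals. We accept if a state in which all edges are represented is reachable from the empty state.

A nonempty queue is determined by its first vertex and the set of edges between its consecutive members. So there are at most $2^m(d+1)^n(1+n2^m)$ states. Also, each state allows at most $n+1$ moves, and a sequence of moves has length at most $2dn$, so $2^{O(n\log n)}$ states are reachable. A search through the reachable states meets both bounds.
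\end{proof}

\section{Concluding remarks}\label{sec:concl}

For every $d\geq2$, the recognition of unit $d$-interval graphs becomes \NP-complete exactly at maximum degree $2d+1$ and at depth 3, and it does so already for planar graphs. The recognition of $(x,\dots,x)$ $d$-interval graphs is \NP-complete for all $x\geq2$. The remaining value $x=1$ is the classical problem of representing a graph by sets of size $d$, which is polynomial for $d=2$ and \NP-complete for $d\geq4$~\cite{PRT}. Our results say nothing about $x=1$ and $d=3$.

Three further questions remain. First, the representations of Theorem~\ref{thm:low} need $x\geq3$, so we have not shown that the degree $2d+1$ is optimal for $x=2$. Second, we do not know whether the length 5 in Theorem~\ref{thm:gap} can be lowered to 2. Third, Corollary~\ref{cor:time} is tight in terms of $n+m$ but not in terms of $n$ alone, and it would be interesting to know whether unit 2-interval graphs can be recognized in time $2^{O(n)}$.

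\end{document}
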